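\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\PW}{\mathcal P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Support theorems]{The complete support theorem for convolution equations on non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a compactly supported $K$-biinvariant distribution on a symmetric space $X=G/K$ of non-compact type. We determine, in every rank and for every $p$, exactly when a function $f\in L^p(X)$ must be compactly supported if $f*T$ is. The condition describes how each irreducible component of the zero set of the spherical transform of $T$ meets a tube. Its necessity rests on a new inequality for zero sets of entire functions near the faces of a tube. One consequence is the sharp $L^p$ form of Rellich's theorem for all complex eigenvalues, whose endpoint depends on the rank.
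\end{abstract}

\maketitle

\section{Introduction}

A support theorem deduces that a function vanishes outside a compact set from the same property of one of its transforms. For convolution equations the model is a theorem of Sitaram \cite{S}: an integrable function on $\R^n$ is compactly supported if its averages over balls of one fixed radius are. Much more in this direction can be found in \cite{V}. For differential equations the question goes back to Rellich. Treves \cite{T}, Littman \cite{L} and H\"ormander \cite{Ho} showed that the answer depends on how the complex zeros of the symbol meet the real space. Narayanan and Samanta \cite{NS} extended this principle to convolution equations, on $\R^n$ and on symmetric spaces.

This paper settles their problem on symmetric spaces. Let $X=G/K$ be of non-compact type and rank $l$, and let $T\ne0$ be a compactly supported $K$-biinvariant distribution with spherical transform $\tilde T$. We say that $T$ has the \emph{support property in $L^p$} if
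$$f\in L^p(X),\quad f*T\ \text{compactly supported}\quad\Longrightarrow\quad f\ \text{compactly supported}.$$
For $1\le p\le2$ put
$$\gamma_p=\tfrac2p-1,\qquad Q_p=\operatorname{conv}\{\gamma_pw\rho:w\in W\},\qquad S_p=\fa^*+iQ_p ,$$
where $W$ is the Weyl group and $\rho$ is the half sum of the positive roots. Let $S_p^0$ be the interior of $S_p$. It is empty when $p=2$.

Two sufficient conditions are proved in \cite{NS}. For $p<2$ it is enough that every irreducible component of the zero set of $\tilde T$ meets $S_p^0$. For $p=2$ it is enough that every component meets $\fa^*$ in real dimension $l-1$, provided that $G$ has rank one, or has one conjugacy class of Cartan subgroups, or has large root multiplicities. This leaves open the case $p=2$ for general $G$, the components that only touch the tube, and the whole converse. For the Laplacian, see also Ganguly \cite{G} on $L^p$ versions of Rellich's theorem in rank one, and Kaizuka \cite{Ka} on scattering theory in arbitrary rank.

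Our main result, Theorem \ref{main}, holds for every $G$. It says that for $1\le p\le2$ the support property holds \emph{if and only if} every irreducible component $V$ of the zero set satisfies
$$V\cap S_p^0\neq\emptyset\qquad\text{or}\qquad \dim_\R\big(V\cap(\fa^*+i\gamma_pw\rho)\big)=l-1\ \text{ for some }w\in W .$$
For $p>2$ it holds only for multiples of the Dirac mass.

The converse is the hard part. Given a component $V$ that violates the condition, we need a function with a pole along $V$ that is nevertheless well behaved on the tube. But $\tilde T$ is transcendental. Its factors need not be of exponential type, and the hypothesis does not say how fast $V$ may approach the tube at infinity. We show that any such approach is detected by a function of exponential type, which we build face by face (Lemma \ref{faces}). This is done in Section 2, and Section 3 treats symmetric spaces.

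Some of the ingredients are known. The exclusion of poles along real hypersurfaces is used in \cite{NS}, and earlier by Kuchment and Vainberg \cite{KV}, who also conjectured a converse for periodic operators. The interpolation in Lemma \ref{hy} is the usual proof of Hausdorff--Young inequalities on a tube; see \cite{RS} for rank one. The first case of Lemma \ref{faces} is a complex relative of Glaeser's inequality \cite{Gl}. We shall also use the following theorem of H\"ormander and Bombieri \cite[Theorem 4.4.4]{H2}.

\begin{thm}\label{HB}
Let $\varphi$ be plurisubharmonic on $\C^l$, and let $e^{-\varphi}$ be integrable near $z_0$. Then there is an entire function $U$ with $U(z_0)=1$ and
$$\int_{\C^l}|U|^2e^{-\varphi}(1+|z|^2)^{-3l}<\infty .$$
\end{thm}

\section{Entire functions near a tube in $\C^l$}

We first fix the notation. Let $\PW$ be the algebra of entire functions $\Phi$ on $\C^l$ that satisfy
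$$|\Phi(z)|\le C(1+|z|)^Ne^{R|\im z|}$$
for some $C,N,R$. Let $\PW_0$ be the ideal of those for which, with $R$ fixed, $N$ may be taken arbitrarily negative. These are the Fourier transforms of $\mathcal E'(\R^l)$ and of $C_c^\infty(\R^l)$. Both are closed under differentiation. We write $Z_\Phi$ for the zero set of $\Phi$.

A \emph{hypersurface} is an irreducible analytic set $V\subset\C^l$ of codimension one; see \cite{C} for the basic facts. It has an entire defining function $h$, which divides every entire function that vanishes on $V$. Suppose a complete holomorphic vector field $Y$ satisfies $Yh=0$ on $V$. Then $Yh=qh$ with $q$ entire, so the flow of $Y$ preserves $V$.

We call $V$ \emph{real at} $y\in\R^l$ if $V\cap(\R^l+iy)$ contains a smooth submanifold of real dimension $l-1$. For $l=1$ this means that the point $V$ lies on $\R+iy$.

Throughout this section $Q\subset\R^l$ is either $\{0\}$ or a compact convex polytope with $0$ in its interior. We put $S=\R^l+iQ$ and let $S^0$ be the interior of $S$. A hypersurface is \emph{visible} if it meets $S^0$ or is real at some vertex of $Q$. Otherwise it is \emph{hidden}.

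The main result of this section is the following.

\begin{thm}\label{pole}
Let $0\ne\Theta\in\PW$, let $V$ be a hidden component of $Z_\Theta$, and let $k\in\mathbb N$. Then there is a meromorphic function $F$ on $\C^l$ such that
\begin{itemize}
\item[\textbf{(a)}] $\Theta F\in\PW_0$;
\item[\textbf{(b)}] $F$ has a simple pole along $V$ and no other pole;
\item[\textbf{(c)}] $(1+|z|)^M\partial^\alpha F(z)$ is bounded on $S\setminus Z_\Theta$ for all $M$ and all $|\alpha|\le k$.
\end{itemize}
\end{thm}

The proof takes four lemmas. The first separates one component from the others without leaving $\PW$.

\begin{lem}\label{sep}
Let $0\neq\Theta\in\PW$ and let $V$ be any hypersurface. Let $Z'$ be the union of the components of $Z_\Theta$ other than $V$. Then some $U\in\PW$ vanishes on $Z'$ and does not vanish identically on $V$.
\end{lem}

\begin{proof}
Write $\Theta=\Theta_1\Theta_2$ with entire factors, where $Z_{\Theta_1}\subset V$ and $Z_{\Theta_2}=Z'$. Let $\chi\ge0$ be smooth and radial, supported in the unit ball of $\C^l$, with integral $1$. The function
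$$u=\chi*\log|\Theta_1|+\log|\Theta_2|$$
is plurisubharmonic, and its first term is continuous. Since $\log|\Theta_2|\le\chi*\log|\Theta_2|$, we have
\begin{equation}\label{ub}
u\le\chi*\log|\Theta|\le C+N\log(1+|z|)+R|\im z| .
\end{equation}
Apply Theorem \ref{HB} with $\varphi=2u$ and $z_0\in V\setminus Z'$. For the resulting $U$, the function $|U/\Theta_2|^2$ is locally integrable, so $U$ vanishes on $Z'$. By \eqref{ub} and the mean value inequality on unit balls, $U\in\PW$.
\end{proof}

\begin{lem}\label{logder}
Let $\Theta\in\PW$ with $\Theta(z_0)\ne0$. Put $Y=(z-z_0)\cdot\nabla$ and $\delta(z)=\min\{1,\dist(z,Z_\Theta)\}$. Then $Y\Theta/\Theta$ has a simple pole along every component of $Z_\Theta$, and
$$|Y\Theta(z)/\Theta(z)|\le C(1+|z|)^2/\delta(z).$$
\end{lem}

\begin{proof}
Let $h$ define a component $V$, on which $\Theta$ vanishes to order $n$. Near a generic point of $V$, the difference $Y\Theta/\Theta-n\,Yh/h$ is holomorphic. If there were no pole, then $V$ would be invariant under dilations about $z_0$. Being closed, it would contain $z_0$, which is false.

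Now write $z=z_0+t_0e$ with $|e|=1$, and put $r=1+|t_0|$ and $\theta(t)=\Theta(z_0+te)$. We have $|\theta(t)/\theta(0)|\le e^{Cr}$ for $|t|\le4r$, with $C$ independent of $z$. By Jensen's formula, $\theta$ has $O(r)$ zeros $t_j$ in $|t|\le2r$. By Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti},
$$\frac{\theta'(t_0)}{\theta(t_0)}=\sum_j\frac1{t_0-t_j}+O(1).$$
Since $|t_0-t_j|\ge\delta(z)$ and $Y\Theta(z)=t_0\theta'(t_0)$, the estimate follows.
\end{proof}

\begin{lem}\label{ift}
Let $\Phi$ be entire and vanish on a hypersurface $V$, and let $z\in V$. Let $L$ bound the first and second derivatives of $\Phi$, in all unit complex directions, on the unit ball about $z$. Let $\tau\in\R^l$ be a unit vector with $a=|\partial_\tau\Phi(z)|>0$.

If $w\in\C^l$ and $|w|\le a^2/(4L^2)$, then $t\mapsto\Phi(z+w+t\tau)$ has exactly one zero $t(w)$ in the disc $|t|<a/(2L)$. This zero depends holomorphically on $w$, and
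$$|t(w)|\le2L|w|/a,\qquad z+w+t(w)\tau\in V .$$
\end{lem}

\begin{proof}
As $a\le L$, all the points considered lie in the unit ball about $z$. Let $|t|=s>0$ with $2L|w|/a\le s\le a/(2L)$. Then
$$|\Phi(z+w+t\tau)-t\,\partial_\tau\Phi(z)|\le\tfrac12Ls^2+L|w|\le\tfrac34as .$$
By Rouch\'e's theorem there is exactly one zero in $|t|<s$, and it is simple. This proves everything except the last assertion.

The points $z+w+t(w)\tau$ form a connected set of regular points of $Z_\Phi$, and this set contains $z$. So it lies in the one component of $Z_\Phi$ through $z$, which is $V$.
\end{proof}

The next lemma is the heart of the matter.

\begin{lem}\label{faces}
Let $0\ne\Theta\in\PW$ and let $V$ be a hidden component of $Z_\Theta$. Put $\kappa=2^{-l}$. Then there is $A\in\PW$, not identically zero on $V$, such that
$$|A(z)|\le C(1+|z|)^N\dist(z,S)^{\kappa}\qquad\text{for }z\in V,\ \dist(z,S)\le1 .$$
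\end{lem}

\begin{proof}
In this proof $\lesssim$ hides a factor $C(1+|z|)^N$, and $\im z$ stays in a bounded set. Among the derivatives of $\Theta$ there is a function $\Phi\in\PW$ that vanishes on $V$ while $\nabla\Phi$ does not vanish identically on $V$. Let $L=C(1+|z|)^N$ be a bound for $\Phi$ as in Lemma \ref{ift}.

By a face we mean a proper face of $Q$, or $Q$ itself if $Q=\{0\}$. For a face $E$, let $\vec E$ be the linear space parallel to it. Given $0<d\le\frac12$, call $z\in V$ \emph{$d$-close to $E$} if there is $y\in E$ with
$$|\im z-y|\le d,\qquad y+\{\xi\in\vec E:|\xi|\le\sqrt d\,\}\subset E .$$
For each face we construct $A_E\in\PW$, not identically zero on $V$, such that
\begin{equation}\label{AE}
|A_E(z)|\lesssim\sqrt d\qquad\text{whenever $z$ is $d$-close to $E$.}
\end{equation}

\smallskip
\noindent\emph{Case 1: some unit vector $\tau\in\vec E$ has $\partial_\tau\Phi\not\equiv0$ on $V$.}
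Then $E$ is not a point, so $0$ is interior to $Q$. Take $A_E=\partial_\tau\Phi$ and put $c=1+\max_{y\in Q}|y|$. Let $z$ be $d$-close to $E$, and suppose that $a=|A_E(z)|\ge4cL\sqrt d$.

The vector $w=i\big((1-d)y-\im z\big)$ satisfies $|w|\le cd\le a^2/(4L^2)$. Lemma \ref{ift} gives a point $z+w+t\tau\in V$ with $|t|\le\frac12\sqrt d$. Its imaginary part is
$$(1-d)\Big(y+\frac{\im t}{1-d}\,\tau\Big)\in(1-d)E\subset\operatorname{int}Q .$$
Thus $V$ meets $S^0$, a contradiction. Hence $a<4cL\sqrt d$, which is \eqref{AE}.

\smallskip
\noindent\emph{Case 2: $\partial_\tau\Phi\equiv0$ on $V$ for all $\tau\in\vec E$.}
This case includes the vertices. Here $V$ is invariant under translation by $\vec E+i\vec E$. Let $\sigma_y(z)=\bar z+2iy$ be the reflection in $\R^l+iy$, and fix a vertex $v$ of $E$. By the translation invariance, the hypersurface $V^*=\sigma_y(V)$ is the same for all $y\in E$. It is a component of the zero set of the function $\overline{\Theta(\sigma_vz)}$, which belongs to $\PW$.

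Suppose first that $V^*\ne V$. Lemma \ref{sep} provides $A_E\in\PW$ that vanishes on $V^*$ and not identically on $V$. If $z$ is $d$-close to $E$, then $\sigma_yz\in V^*$ and $|z-\sigma_yz|\le2d$. Therefore $|A_E(z)|\lesssim d$.

Suppose next that $V^*=V$. Choose a real unit vector $\tau$ with $\partial_\tau\Phi\not\equiv0$ on $V$, and take $A_E=\partial_\tau\Phi$. Let $z$ be $d$-close to $E$, and suppose that $a=|A_E(z)|\ge3L\sqrt d$. For $\xi\in\R^l$ with $\xi\perp\tau$ and $|\xi|<d$, put $w=\xi+i(y-\im z)$. Then $|w|\le2d\le a^2/(4L^2)$ and $z+w\in\R^l+iy$.

By Lemma \ref{ift}, the disc $\{z+w+t\tau:|t|<a/(2L)\}$ contains exactly one point of $V$. The reflection $\sigma_y$ preserves both this disc and $V$, so $t(w)$ is real. As $\xi$ varies, we obtain a smooth $(l-1)$-dimensional graph in $V\cap(\R^l+iy)$. Translating it by $i(v-y)$ shows that $V$ is real at $v$, a contradiction. Hence $a<3L\sqrt d$.

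\smallskip
Now let $A=\prod_EA_E$. As $V$ is irreducible, $A\not\equiv0$ on $V$. Let $z\in V$ and $\varepsilon>\dist(z,S)$. It suffices to show that $|A(z)|\lesssim\varepsilon^\kappa$, and we may assume that $\varepsilon$ is small. If $Q=\{0\}$, then $z$ is $\varepsilon$-close to $Q$ and we are done.

Otherwise, let $d_j$ be the distance from $\im z$ to the union of the faces of dimension at most $j$. Since $z\notin S^0$, we have $d_{l-1}=\dist(z,S)$. Define
$$\varepsilon_{l-1}=\varepsilon,\qquad \varepsilon_{j-1}=2\sqrt{\varepsilon_j}.$$
Then $\varepsilon_j\le\varepsilon_0\le4\varepsilon^{2\kappa}\le\frac12$ for all $j$. Let $j$ be the least index with $d_j\le\varepsilon_j$. Choose a face $E$ of dimension at most $j$ and a point $y\in E$ with $|\im z-y|\le\varepsilon_j$.

If $j>0$, the distance from $y$ to any face of dimension less than $j$ exceeds $2\sqrt{\varepsilon_j}-\varepsilon_j\ge\sqrt{\varepsilon_j}$. In particular this holds for the relative boundary of $E$. If $j=0$, then $E$ is a vertex. In both cases $z$ is $\varepsilon_j$-close to $E$. By \eqref{AE}, and since the other factors of $A$ are $\lesssim1$, we get $|A(z)|\lesssim\sqrt{\varepsilon_j}\le2\varepsilon^\kappa$.
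\end{proof}

\begin{proof}[Proof of Theorem \ref{pole}]
Take $U$ from Lemma \ref{sep}, $Y$ and $\delta$ from Lemma \ref{logder}, and $A$ from Lemma \ref{faces}. Choose $\Psi\in\PW_0$ with $\Psi\not\equiv0$ on $V$, and an integer $n\ge(k+1)/\kappa$. Put
$$F=\Psi\,(AU)^n\,\frac{Y\Theta}{\Theta}.$$
Then \textbf{(a)} is clear. The poles of $Y\Theta/\Theta$ are simple. The factor $U$ cancels those along $Z'$, while $\Psi AU\not\equiv0$ on $V$. This gives \textbf{(b)}.

Let $z\in S\setminus Z_\Theta$ and $\delta=\delta(z)$. We claim that
\begin{equation}\label{small}
|A(\zeta)U(\zeta)|\le C(1+|z|)^N\delta^\kappa\qquad\text{for }|\zeta-z|\le\delta/2 .
\end{equation}
This is trivial if $\delta=1$. Otherwise there is $z'\in Z_\Theta$ with $|z-z'|=\delta$. Either $z'\in Z'$ and $U(z')=0$, or $z'\in V$ and $\dist(z',S)\le\delta$. In both cases the bound in \eqref{small} holds at $z'$. It then holds at $\zeta$, because $\nabla(AU)$ grows polynomially on strips.

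On the ball $|\zeta-z|\le\delta/2$ we have $\delta(\zeta)\ge\delta/2$. So \eqref{small}, Lemma \ref{logder} and the rapid decay of $\Psi$ give $|F(\zeta)|\le C_M(1+|z|)^{-M}\delta^{n\kappa-1}$ there, for every $M$. Cauchy's inequalities now give
$$|\partial^\alpha F(z)|\le C_M(1+|z|)^{-M}\delta^{n\kappa-1-|\alpha|},$$
and \textbf{(c)} follows.
\end{proof}

\begin{rem}
The function $A$ vanishes on $V\cap S$. So a component of $Z_\Theta$ is visible exactly when its intersection with the closed tube $S$ lies in no proper analytic subset of that component.
\end{rem}

For the other direction we need only the following standard fact.

\begin{lem}\label{nopole}
Let $V$ be real at $y$. If a meromorphic function $m$ is locally integrable on $\R^l+iy$, then it has no pole along $V$.
\end{lem}

\begin{proof}
Let $D\subset V\cap(\R^l+iy)$ be a submanifold of dimension $l-1$. Its tangent spaces span complex spaces of dimension $l-1$. Hence no open piece of $D$ lies in an analytic set of codimension two.

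If $m$ had a pole along $V$, we could therefore find a point of $D$ near which $m$ is a unit times $h^{-n}$, with $n\ge1$. There $|m|\ge c/\dist(\cdot,D)$, which is not integrable on $\R^l+iy$.
\end{proof}

\section{Support theorems on symmetric spaces}

Let $G$ be a connected non-compact semisimple Lie group with finite centre, $K$ a maximal compact subgroup, and $X=G/K$ with origin $o$. We use the standard notation of \cite{He1,He2}. We identify $\fa$ and $\fa^*$ with $\R^l$ by the Killing form, and write $B_R$ for the closed ball of radius $R$ about $o$. This ball is empty if $R<0$.

For $b=kM\in K/M$ and $\lambda\in\fa^*_\C$ put
$$e_{\lambda,b}(x)=e^{-(i\lambda+\rho)H(x^{-1}k)},\qquad \phi_\lambda=\int_{K/M}e_{\lambda,b}\,db,\qquad \tilde f(\lambda,b)=\int_Xf\,e_{-\lambda,b}\,dx .$$
If $T$ is compactly supported and $K$-biinvariant, then $\tilde T$ is independent of $b$ and is a $W$-invariant member of $\PW$. Moreover $\phi_\lambda*T=\tilde T(\lambda)\phi_\lambda$, and $(u*T)^\sim=\tilde u\,\tilde T$ for $u\in C_c^\infty(X)$.

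The set $Q_p$ is symmetric about $0$. For $p<2$ it has $0$ as an interior point, and its vertices are the points $\gamma_pw\rho$. Let $\varpi(\lambda)=\prod_\alpha\langle\alpha,\lambda\rangle$, the product being over the positive indivisible roots. We recall five facts. The first four are in \cite{He1,He2}.

\begin{itemize}
\item[\textbf{(F1)}] We have $|\phi_\lambda|\le1$ on $S_1$. For $p<2$, the norm $\|\phi_\lambda\|_{p'}$ is locally bounded on $S_p^0$. For real $\lambda$ we have $\phi_\lambda\in L^q(X)$ for every $q>2$.

\item[\textbf{(F2)}] The map $f\mapsto\tilde f$ extends, up to a constant, to an isometry of $L^2(X)$ into $L^2(\fa^*\times K/M,|c(\lambda)|^{-2}d\lambda\,db)$. By the Gindikin--Karpelevich formula, for real $\lambda$,
$$C^{-1}|\varpi(\lambda)|^2(1+|\lambda|)^{-N}\le|c(\lambda)|^{-2}\le C(1+|\lambda|)^N .$$

\item[\textbf{(F3)}] A smooth function $\psi(\lambda,b)$, entire in $\lambda$, is the transform of a smooth function supported in $B_R$ if and only if two conditions hold. First, $|\psi|\le C_N(1+|\lambda|)^{-N}e^{R|\im\lambda|}$ for all $N$. Second, $\int\psi(\lambda,b)e_{\lambda,b}(x)\,db$ is $W$-invariant in $\lambda$ for each $x$.

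\item[\textbf{(F4)}] For real $\lambda$, the Poisson transform $\eta\mapsto\int\eta(b)e_{\lambda,b}\,db$ is injective on $C(K/M)$.

\item[\textbf{(F5)}] Let $p<2$. Let $F$ be $W$-invariant and holomorphic near $S_p$, with all its derivatives rapidly decreasing on $S_p$. Then the biinvariant function $f$ with $\tilde f=F$ satisfies
$$\|f\|_p\le C\max_{|\alpha|\le k}\ \sup_{S_p}\,(1+|\lambda|)^k|\partial^\alpha F(\lambda)|,$$
where $C$ and $k$ depend only on $X$ and $p$. This is contained in the Trombi--Varadarajan isomorphism theorem for the $L^p$ Schwartz space \cite{A}.
\end{itemize}

Finally, let $K_T\subset\fa$ be the convex hull of the support of the Euclidean distribution whose Fourier transform is $\tilde T$. It is $W$-invariant, so it contains $0$. Let $r_T\ge0$ be the radius of the largest ball about $0$ contained in $K_T$.

We can now state the main result.

\begin{thm}\label{main}
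Let $T\neq0$ be a compactly supported $K$-biinvariant distribution on $X$.

\noindent{\rm\textbf{(1)}} Let $1\le p\le2$. Then $T$ has the support property in $L^p$ if and only if every irreducible component of $Z_{\tilde T}$ either meets $S_p^0$ or is real at $\gamma_pw\rho$ for some $w\in W$.

\noindent{\rm\textbf{(2)}} If the condition in {\rm\textbf{(1)}} holds, $f\in L^p(X)$ and $\supp(f*T)\subset B_R$, then $\supp f\subset B_{R-r_T}$. If it fails, there is a smooth, bounded, $K$-biinvariant $f\in L^p(X)$ with non-compact support and $f*T\in C_c^\infty(X)$.

\noindent{\rm\textbf{(3)}} Let $2<p\le\infty$. Then $T$ has the support property in $L^p$ if and only if it is a multiple of the Dirac mass at $o$.
\end{thm}

In the language of Section 2, with $Q=Q_p$, the condition says that every component is visible. We begin with a lemma. For $\eta\in C(K/M)$ put
$$\Lambda u(\lambda)=\int_{K/M}\tilde u(\lambda,b)\overline{\eta(b)}\,db,\qquad\qquad\beta(\lambda)=\varpi(\lambda)e^{-\langle\lambda,\lambda\rangle}.$$

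\begin{lem}\label{hy}
Let $1\le p\le2$, $f\in L^p(X)$ and $g=f*T\in C_c^\infty(X)$. Put $m=\Lambda g/\tilde T$. Then $m$ is holomorphic in $S_p^0$, and $\beta m\in L^{p'}(\fa^*+i\gamma_pw\rho)$ for each $w\in W$. If $p=2$, then $m=\Lambda f$ almost everywhere on $\fa^*$.
\end{lem}

\begin{proof}
For bounded, compactly supported $u$ we have
$$|\Lambda u(\lambda)|\le\|\eta\|_\infty\int_X|u|\,\phi_{-i\im\lambda}\,dx .$$
By \textbf{(F1)}, $\Lambda$ therefore extends to a continuous map from $L^p(X)$ to the holomorphic functions on $S_p^0$.

Next consider the analytic family of operators
$$u\longmapsto(\beta\Lambda u)(\,\cdot+i\zeta w\rho),\qquad0\le\re\zeta\le1 .$$
Changing $\im\zeta$ only translates the real variable. For $\re\zeta=0$ the operators are uniformly bounded from $L^2(X)$ to $L^2(\fa^*)$, by \textbf{(F2)}. For $\re\zeta=1$ they are uniformly bounded from $L^1(X)$ to $L^\infty(\fa^*)$, by \textbf{(F1)}. Stein's interpolation theorem at $\zeta=\gamma_p$ gives
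$$\|\beta\Lambda u\|_{L^{p'}(\fa^*+i\gamma_pw\rho)}\le C\|u\|_p .$$

Now take a biinvariant $\psi\in C_c^\infty(X)$, $\psi\neq0$, and functions $f_n\in C_c^\infty(X)$ with $f_n\to f$ in $L^p$. Since $T*\psi\in C_c^\infty$, we have $f_n*(T*\psi)\to g*\psi$ in $L^p$. Pass to the limit in
$$\Lambda(f_n*T*\psi)=\tilde T\,\tilde\psi\,\Lambda f_n$$
and cancel $\tilde T\tilde\psi$. We find that $m=\lim\Lambda f_n$ in $S_p^0$, and that $\beta m=\lim\beta\Lambda f_n$ in $L^{p'}(\fa^*+i\gamma_pw\rho)$. For $p=2$ the second limit is $\beta\Lambda f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency.} Assume that every component is visible. Let $f\in L^p(X)$, and let $g=f*T$ be supported in $B_R$.

Convolve $f$ on the right with a smooth biinvariant approximate identity supported in $B_\varepsilon$. We may then assume that $g$ is smooth and supported in $B_{R+\varepsilon}$, and that $f\in L^p$ and $\Delta^nf\in L^2$ for all $n\ge0$. It suffices to prove that $\supp f\subset B_{R+\varepsilon-r_T}$ and to let $\varepsilon\to0$.

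The projections onto left $K$-types commute with $f\mapsto f*T$ and preserve these assumptions. So we may also assume that $f$ has a single $K$-type. Then there are finitely many orthonormal $\eta_j\in C^\infty(K/M)$ such that
$$\tilde g(\lambda,b)=\sum_ja_j(\lambda)\eta_j(b),\qquad \tilde f(\lambda,b)=\sum_jm_j(\lambda)\eta_j(b),\qquad m_j=\frac{a_j}{\tilde T}.$$
Here $a_j\in\PW_0$. The second identity holds almost everywhere on $\fa^*\times K/M$, by Lemma \ref{hy} with exponent $2$.

We claim that each $m_j$ is entire. Its polar set is a union of components of $Z_{\tilde T}$. Let $V$ be any component. If $V$ meets $S_p^0$, then $m_j$ has no pole along $V$, by Lemma \ref{hy}. Otherwise $V$ is real at some $\gamma_pw\rho$, and Lemmas \ref{hy} and \ref{nopole} show that $\varpi m_j$ has no pole along $V$. This settles the matter unless $V$ is a wall $\{\langle\alpha,\lambda\rangle=0\}$.

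So let $V$ be a wall. Since $\varpi$ vanishes to first order on $V$, the functions $n_j=\langle\alpha,\lambda\rangle m_j$ have no pole along $V$. For $x\in X$,
$$\sum_jn_j(\lambda)\int\eta_j(b)e_{\lambda,b}(x)\,db=\frac{\langle\alpha,\lambda\rangle}{\tilde T(\lambda)}\int\tilde g(\lambda,b)e_{\lambda,b}(x)\,db .$$
By \textbf{(F3)}, the right side is odd under the reflection in $V$. Hence the left side vanishes at each $\lambda\in V\cap\fa^*$ that lies on no other component of $Z_{\tilde T}$. By \textbf{(F4)}, $n_j(\lambda)=0$ at these points. They form an open dense subset of $V\cap\fa^*$, so $n_j$ vanishes on $V$. This proves the claim.

An entire quotient of two functions of exponential type is of exponential type, by Malgrange's theorem. So this holds for $m_j$. Applying \textbf{(F2)} to $\Delta^nf$, we see that $(1+|\lambda|)^N\varpi m_j\in L^2(\fa^*)$ for all $N$. By the Paley--Wiener theorem, $\varpi m_j\in\PW_0$. Division by the polynomial $\varpi$ gives $m_j\in\PW_0$; see \cite[\S7.3]{H1}.

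Write $m_j=\hat u_j$ with $u_j\in C_c^\infty(\fa)$. Since $m_j\tilde T=a_j$, the theorem of supports \cite[Theorem 4.3.3]{H1} gives
$$\supp u_j+K_T\subset\{H:|H|\le R+\varepsilon\}.$$
Thus $u_j$ is supported in $|H|\le R+\varepsilon-r_T$, and $\sum m_j\eta_j$ satisfies the estimate in \textbf{(F3)} with this radius. It also satisfies the symmetry condition, because $\tilde g$ does and $\tilde T$ is $W$-invariant. By \textbf{(F3)} and \textbf{(F2)}, $f$ is supported in $B_{R+\varepsilon-r_T}$.

\smallskip
\emph{Necessity.} Let $V$ be a hidden component of $Z_{\tilde T}$. Take $k$ from \textbf{(F5)}, or $k=0$ if $p=2$. Let $F_0$ be given by Theorem \ref{pole} with $\Theta=\tilde T$.

The complexification of a real hyperplane through $0$ is visible. So $V$ is not contained in the fixed space of any $w\ne1$. Hence we can choose a regular point $\lambda_0$ of $Z_{\tilde T}$ on $V$ with the following two properties. The points $w\lambda_0$ are distinct, and $(hF_0)(\lambda_0)\neq0$, where $h$ defines $V$. Take a polynomial $q$ with $q(\lambda_0)=1$ and $q(w\lambda_0)=0$ for $w\ne1$. Put
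$$F(\lambda)=\sum_{w\in W}q(w\lambda)F_0(w\lambda).$$

Each $F_0(w\lambda)$ has at most simple poles, and these lie in $Z_{\tilde T}$. So $h(\lambda)F_0(w\lambda)$ is holomorphic near $\lambda_0$, and
$$(hF)(\lambda_0)=(hF_0)(\lambda_0)\ne0 .$$
Thus $F$ is not entire. It is $W$-invariant, and $\tilde TF\in\PW_0$. Its poles lie on $\bigcup_wwV$, which misses $S_p^0$. It also inherits the bounds \textbf{(c)} of Theorem \ref{pole}, and these extend by continuity to all of $S_p^0$.

In particular $F$ is defined almost everywhere on $\fa^*$ and decreases rapidly there. So
$$f(x)=\int_{\fa^*}F(\lambda)\phi_\lambda(x)|c(\lambda)|^{-2}\,d\lambda$$
is smooth, bounded, biinvariant and square integrable. With $d\lambda$ suitably normalized, $\tilde f=F$. The function $f*T$ is given by the same integral with $\tilde TF$ in place of $F$. By \textbf{(F3)} it lies in $C_c^\infty(X)$. But $f$ is not compactly supported, since $F$ is not entire.

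It remains to check that $f\in L^p$ when $p<2$. For $\frac12\le s<1$, the function $F(s\lambda)$ is holomorphic near $S_p$. By Cauchy's inequalities, all its derivatives decrease rapidly on $S_p$. Let $f_s$ be its inverse transform. By \textbf{(F5)} and the bounds \textbf{(c)}, $\|f_s\|_p$ is bounded independently of $s$. As $s\to1$, $f_s\to f$ pointwise by dominated convergence. Fatou's lemma gives $f\in L^p(X)$. This proves \textbf{(1)} and \textbf{(2)}.

\smallskip
\emph{The case $p>2$.} If $\tilde T$ has a real zero $\lambda$, then $\phi_\lambda\in L^p$ and $\phi_\lambda*T=0$, so the property fails. If $\tilde T$ has zeros but none is real, then every component is hidden for $p=2$. The counterexample above lies in $L^2\cap L^\infty\subset L^p$, so the property fails again.

If $\tilde T$ has no zeros, it is the exponential of an affine function. By $W$-invariance it is constant. Then $T$ is a multiple of the Dirac mass, and the property is obvious.
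\end{proof}

Our first application is the sharp form of Rellich's theorem in $L^p$. The borderline eigenvalues behave in opposite ways in rank one and in higher rank.

\begin{cor}\label{rellich}
Let $\zeta\in\C$ and $1\le p\le2$. Consider the assertion that, for every $R$, the equation
$$\Delta u+(|\rho|^2+\zeta^2)u=0\quad\text{on }X\setminus B_R$$
has no nonzero solution in $L^p(X\setminus B_R)$.
\begin{itemize}
\item[\textbf{(a)}] If $l=1$, it holds exactly when $|\im\zeta|\le\gamma_p|\rho|$.
\item[\textbf{(b)}] If $l\ge2$ and $p<2$, it holds exactly when $|\im\zeta|<\gamma_p|\rho|$.
\item[\textbf{(c)}] If $l\ge2$ and $p=2$, it holds exactly when $\zeta\in\R\setminus\{0\}$.
\end{itemize}
\end{cor}

\begin{proof}
Solutions are real analytic and $X\setminus B_R$ is connected. After a cutoff near $B_R$, the assertion is therefore the support property for $\tilde T(\lambda)=\zeta^2-\langle\lambda,\lambda\rangle$. Parts \textbf{(a)} and \textbf{(c)} are then immediate from Theorem \ref{main}.

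We prove \textbf{(b)}. If $\zeta=0$, every component contains $0\in S_p^0$. If $\zeta\ne0$, the zero set $V$ is irreducible and contains $\zeta\rho/|\rho|$. This point lies in $S_p^0$ when $|\im\zeta|<\gamma_p|\rho|$.

Now let $|\im\zeta|\ge\gamma_p|\rho|$. For $\lambda=x+iy\in V$,
$$2(\im\zeta)^2=|\langle\lambda,\lambda\rangle|-\re\langle\lambda,\lambda\rangle\le2|y|^2,$$
with equality only if $x$ and $y$ are linearly dependent. Since $Q_p$ lies in the ball of radius $\gamma_p|\rho|$, the set $V$ misses $S_p^0$. It also meets each $\fa^*+i\gamma_pw\rho$ in at most one point. So $V$ is hidden.
\end{proof}

The second application shows that the analogue of Sitaram's theorem for orbital means can fail in higher rank. Put $T^*(x)=\overline{T(x^{-1})}$.

\begin{cor}
If $T$ has the support property in $L^2$, then $T^*$ is a constant multiple of $T$. In particular, the invariant probability measure on $KaK$ fails to have it whenever $a^{-1}\notin KaK$. An example is $a=\operatorname{diag}(2,2,\frac14)$ in $SL(3,\R)$.
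\end{cor}

\begin{proof}
The transform of $T^*$ is $\overline{\tilde T(\bar\lambda)}$. Every component of $Z_{\tilde T}$ is real at $0$, and hence equals its complex conjugate. So the transforms of $T^*$ and $T$ have the same zeros with the same multiplicities. Their quotient is zero free, $W$-invariant and of exponential type. It is therefore constant.
\end{proof}

\begin{rem}
By Theorem \ref{main}, the exponents $p\in[1,2]$ for which $T$ has the support property form an interval starting at $1$, possibly empty. Corollary \ref{rellich} shows that this interval may be open at its right end. It may also be closed there, in any rank. For $1\le p_0<2$, take the invariant differential operator with symbol
$$\prod_{w\in W}\big(\langle w\lambda,\rho\rangle-i\gamma_{p_0}|\rho|^2\big).$$
The components of its zero set miss $S_{p_0}^0$, but each is real at a vertex of $Q_{p_0}$. So the interval is $[1,p_0]$.
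\end{rem}

\begin{rem}
Part \textbf{(1)} extends to any non-empty family $\mathcal T$ of such distributions, when $f*T$ is assumed compactly supported for all $T\in\mathcal T$. The condition is then that every hypersurface contained in $\bigcap_{T\in\mathcal T}Z_{\tilde T}$ be visible.

For sufficiency, note that the functions $m_j$ do not depend on $T$, so their poles lie in this intersection. For necessity, construct $F$ from one member of the family and a hidden hypersurface $V$ in the intersection. Its poles are simple and lie on $\bigcup_wwV$. So for every $T\in\mathcal T$ the product $\tilde TF$ is entire, of exponential type, and rapidly decreasing on $\fa^*$. Hence it belongs to $\PW_0$, and $f*T\in C_c^\infty(X)$.
\end{rem}

\end{document}
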